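\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ch}{ch}
\newcommand{\tU}{\widetilde{\mathbf U}}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\tH}{\widetilde{\mathcal H}}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\tD}{\widetilde\Delta}
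\newcommand{\dbl}{\mathrm{dbl}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fU}{\mathfrak U}
\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\rl}{\rightleftarrows}
\newcommand{\Eu}[1]{\langle #1\rangle}

\begin{document}

\title[Quantum symmetric pairs and positivity]{Quantum symmetric pairs via quiver Grassmannians and positivity of dual canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
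Lu and Zhao realized the embedding $\imath:\tUi\to\tU$ and the coproduct $\Delta:\tUi\to\tUi\otimes\tU$ in the Hall algebras of Dynkin iquivers. We extend their construction to arbitrary quivers with involution, writing both maps as sums over quiver Grassmannians. For Dynkin iquivers we then prove that both maps have coefficients in $\N[v^{\frac12},v^{-\frac12}]$ with respect to the dual canonical bases, as conjectured by Lu and Pan. In particular, the coproduct of $\tU$ is positive on the dual canonical basis in all types ADE.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ringel \cite{Rin90} obtained half of a quantum group from the Hall algebra of a quiver, and Lusztig \cite{Lus90} obtained its canonical basis from perverse sheaves. The Drinfeld double $\tU$ was reached by Bridgeland \cite{Br13} through $2$-periodic complexes; see also \cite{LP21}. The universal iquantum group $\tUi$ is a coideal subalgebra of $\tU$, and $(\tU,\tUi)$ is a quantum symmetric pair in the sense of Letzter \cite{Let99}. Lu and Wang \cite{LW22,LW23} realized $\tUi$ by the iHall algebra of an iquiver $(Q,\varrho)$.

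In type ADE, both algebras have dual canonical bases. These were constructed geometrically by Qin \cite{Qin} and Lu--Wang \cite{LW21}, and from Hall bases by Lu--Pan \cite{LP25}. Their structure constants for the multiplication are positive.

For Dynkin iquivers, Lu and Zhao \cite[Theorems 4.11, 4.14]{LZ} found Hall algebra homomorphisms $\tO$ and $\tD$ realizing $\imath$ and $\Delta$, and deduced that these maps preserve the integral forms. They left two problems open. The first is to treat arbitrary quivers \cite[Remark 4.13]{LZ}; for the coproduct of the double this had been done by Li and Peng \cite{LiP}. The second is the conjecture of Lu and Pan that $\imath$ and $\Delta$ are positive on dual canonical bases \cite[Conjecture 5.7]{LZ}, reported there as known for $\mathfrak{sl}_2$. Positivity of coproducts has been proved for the canonical bases of \emph{modified} algebras by Fan--Li \cite{FL} and Fang--He \cite{FH}, but those are different bases.

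The goal of this paper is to solve both problems. Our main results are the following.

\begin{thmA}[Theorem \ref{thm:hom}, Corollaries \ref{cor:formula}, \ref{cor:coideal}]
Let $Q$ be any finite quiver with an involution $\varrho$; loops and oriented cycles are allowed. Over $\F_q$, explicit sums over quiver Grassmannians define an algebra homomorphism $\tD:\tH\to\tH\otimes\tH^{\dbl}$. If $q$ is odd or $\varrho$ fixes no vertex, they also define an injective algebra homomorphism $\tO:\tH\to\tH^{\dbl}$, which makes $\tH$ a coideal subalgebra with coaction $\tD$. For Dynkin iquivers these are the maps of \cite{LZ}.
\end{thmA}

\begin{thmB}[Theorems \ref{thm:copos}, \ref{thm:embpos}, Corollary \ref{cor:final}]
For every Dynkin iquiver, the maps
\[
\imath:\tUi\to\tU,\qquad \Delta:\tUi\to\tUi\otimes\tU,\qquad \Delta\imath:\tUi\to\tU\otimes\tU,\qquad \Delta:\tU\to\tU\otimes\tU
\]
have coefficients in $\N[v^{\frac12},v^{-\frac12}]$ with respect to the dual canonical bases.
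\end{thmB}

Theorem B is the whole of \cite[Conjecture 5.7]{LZ}. Once $\tD$ is written as a sum over Grassmannians, its positivity follows from the decomposition theorem. The embedding is harder. For $\mathfrak{sl}_2$, with $C=FE-vK-v^{-1}K'$, we have
\[
\imath(B^2-v\tilde k)=F^2+v^{-2}E^2K'^2+(1+v^2)CK'+vKK'+v^{-1}(1+v^4)K'^2 .
\]
The polynomial $1+v^4$ violates the hard Lefschetz property. It is the Poincar\'e polynomial of the quaternionic projective line. We show in general that $\imath$ is computed by \emph{quaternionic} quiver Grassmannians. These produce parity sheaves on a real variety of complexes with conjugate-linear differential. A deformation in a parameter $t$, with $t=1$ the linear case and $t=-1$ the conjugate-linear case, then compares these sheaves with intersection cohomology sheaves.

We use the parity sheaves of \cite{JMW} and the hyperbolic localization of \cite{Bra}. The deformation argument is modelled on Kashiwara's specialization of parameters in quiver Hecke algebras \cite{Ka12} and on the twisted traces of \cite{BPW}. Proposition \ref{prop:full} is a light leaves argument in the spirit of \cite{Lib}.

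Section \ref{sec:pre} fixes notation, and Section \ref{sec:hall} proves Theorem A. Section \ref{sec:cop} treats the coproduct. Section \ref{sec:conj} contains the deformation argument, which is applied to the embedding in Section \ref{sec:emb}.

\section{{\rm i}Hall algebras and {\rm i}quantum groups}\label{sec:pre}

\subsection{iHall algebras}
Let $Q$ be a finite quiver with vertex set $\I$ and involution $\varrho$. A \emph{module} is a finite-dimensional nilpotent representation of $Q$. We write $\Eu{\cdot,\cdot}$ for the Euler form and $(\cdot,\cdot)$ for its symmetrization. In such expressions a module stands for its dimension vector.

A \emph{$\varrho$-map} $f:M\to N$ is a linear map with $f(M_i)\subseteq N_{\varrho i}$ and $fx_h=x_{\varrho h}f$ for all arrows $h$. The module $\varrho M$ is defined by requiring the identity $M\to\varrho M$ to be a $\varrho$-map. For a scalar $c$, let $\cC_c$ be the category of pairs $(W,d)$, where $d:W\to W$ is a $\varrho$-map with $d^2=c$. Thus $\cC_0$ consists of the nilpotent modules over the iquiver algebra. A \emph{complex} $C=(W,d)\in\cC_0$ has homology $H(C)=\ker d/\im d$, and its \emph{rank} is the dimension vector of $W/\ker d$.

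Over $\F_q$, with $v=\sqrt q$, put
\begin{equation}\label{eq:mult}
[C_1]*[C_2]=\frac{v^{\Eu{W_1,W_2}}}{|\Hom(C_1,C_2)|}\sum_{\xi\in\Ext^1(C_1,C_2)}[C_\xi],
\end{equation}
where $C_\xi$ is the middle term of $\xi$. The iHall algebra $\tH$ is obtained by identifying complexes with isomorphic homology and equal rank, and then inverting the acyclic ones; see \cite{LP21,LW22,LW23,LRW}. Let $\K_\beta$ be the class of an acyclic complex of rank $\beta$. Then $\K_\beta*\K_\gamma=\K_{\beta+\gamma}$, and the elements $[M]*\K_\beta$, for modules $M$ and $\beta\in\Z^\I$, form a basis. If $C$ has homology $M$ and rank $\beta$, then
\begin{equation}\label{eq:KM}
[C]=v^{\Eu{\beta-\varrho\beta,M}}\K_\beta*[M]=v^{\Eu{M,\varrho\beta-\beta}}[M]*\K_\beta .
\end{equation}

For the diagonal iquiver $(Q\sqcup Q^\diamond,\mathrm{swap})$ we use the superscript $\dbl$. An object of $\cC_0^{\dbl}$ is written $U\rl W$. It consists of modules $U$ (on $Q$) and $W$ (on $Q^\diamond$) and morphisms $a:U\to W$, $b:W\to U$ with $ab=0$ and $ba=0$.

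\subsection{iQuantum groups and dual canonical bases}
We follow the conventions of \cite[\S2]{LZ}. The algebra $\tU$ has generators $E_i,F_i,K_i^{\pm1},K_i'^{\pm1}$. The $K_i,K_i'$ are group-like, and
\[
\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=1\otimes F_i+F_i\otimes K_i'.
\]
The subalgebra $\tUi$ is generated by $B_i=F_i+E_{\varrho i}K_i'$ and $\tilde k_i^{\pm1}$, where $\tilde k_i=K_iK'_{\varrho i}$.

For a Dynkin iquiver (possibly disconnected), the structure constants of $\tH$ are Laurent polynomials in $v$. The resulting generic algebras over $\Q(v^{\frac12})$ are identified with $\tUi$ and $\tU$ by \cite{LW22,Br13}:
\begin{equation}\label{eq:psi}
\begin{gathered}
B_i=v^{-\frac12}[S_i],\qquad \tilde k_i=v^{-\Eu{\alpha_i,\alpha_{\varrho i}}}\K_{\alpha_i};\\
E_i=v^{-\frac12}[S_i],\quad F_i=v^{-\frac12}[S_{i^\diamond}],\quad K_i=\K_{\alpha_i^\diamond},\quad K_i'=\K_{\alpha_i}.
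\end{gathered}
\end{equation}
The bar-involution is the anti-involution which inverts $v^{\frac12}$ and fixes all $B_i$ and $\K_\beta$. For $\mu=(\beta,M)$ put
\[
\fU_\mu=v^{\frac12(\beta-\varrho\beta,M)+\frac12\Eu{M,M}-\dim\End M}\,\K_\beta*[M].
\]
By \cite{LP25} (see \cite[Theorem 5.5]{LZ}), there is a unique bar-invariant $\fL_\mu\in\fU_\mu+\sum_\nu v^{-1}\Z[v^{-1}]\fU_\nu$. These elements form the \emph{dual canonical basis}. Multiplication by $\K_\beta$ permutes them up to powers of $v^{\frac12}$. The diagonal case gives the dual canonical basis of $\tU$.

\section{Hall algebra realization for arbitrary quivers}\label{sec:hall}

Call $c\in\F_q^\times$ \emph{admissible} if $c$ is a non-square or $\varrho$ fixes no vertex. In this section $c$ is zero or admissible.

\subsection{Grassmannians}
A \emph{datum} is a pair $z=(X,D)$, where $X=(U,J)\in\cC_c$ and $D=(U\rl W)\in\cC_0^{\dbl}$ have the same $U$. It defines a complex $\pi(z)=(W,aJb)\in\cC_0$. We call $z$ \emph{stable} if $\ker a\cap\ker aJ=0$.

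Let $G(W)=W\oplus\varrho W\in\cC_c$, with $J(x,y)=(y,cx)$. For a complex $C=(W,d)$, let $\Gr_c(C)$ be the set of subobjects $U\subseteq G(W)$ with
\[
G(\im d)\subseteq U\subseteq G(\ker d).
\]

\begin{lemma}\label{lem:Gr}
Up to isomorphisms which are the identity on $W$, the stable data with $\pi(z)=C$ correspond bijectively to $\Gr_c(C)$. The maps are $a(x,y)=x$ and $b(w)=(0,dw)$.
\end{lemma}

\begin{proof}
Stability says that the morphism $(a,aJ):X\to G(W)$ is injective. The equations $ab=0$ and $aJb=d$ force $b(w)=(0,dw)$. As $U$ is $J$-stable, $b$ takes values in $U$ if and only if $G(\im d)\subseteq U$, and $ba=0$ if and only if $U\subseteq G(\ker d)$.
\end{proof}

\subsection{The homomorphisms}
Put $e(u)=\frac12\sum_iu_i\Eu{\alpha_i,\alpha_{\varrho i}}$ for $u\in\Z^\I$.

\begin{theorem}\label{thm:hom}
There is an algebra homomorphism
\[
\tD:\tH\to\tH\otimes\tH^{\dbl},\qquad [C]\mapsto\sum_{U\in\Gr_0(C)}[U,J]\otimes[U\rl W].
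\]
For admissible $c$, there is an injective algebra homomorphism
\[
\tO:\tH\to\tH^{\dbl},\qquad [C]\mapsto\sum_{U\in\Gr_c(C)}v^{e(U)}[U\rl W].
\]
\end{theorem}

\begin{proof}
Let $c$ be admissible. Then the $\I$-graded spaces with an operator $J$, $J^2=c$, form a semisimple category. So $\Hom$ and $\Ext^1$ in $\cC_c$ are the kernel and cokernel of the $J$-commuting part of the standard map
\[
\bigoplus_i\Hom(U_{1,i},U_{2,i})\to\bigoplus_h\Hom(U_{1,s(h)},U_{2,t(h)}).
\]
This part has half the dimension in each term, because $J$ either exchanges two summands or gives $\F_{q^2}$-structures. Hence \eqref{eq:mult} holds in $\cC_c$ if we set $[X]=1$ for all $X$. With this convention we can treat both maps together. As $e$ is linear, it suffices to study $\omega[C]=\sum_{z\in\Gr_c(C)}[X]\otimes[D]$.

The set $\Gr_c(C)$ consists of the subobjects $\bar U$ of $G(H(C))$. The homology of $D$ is the kernel and cokernel of $\bar U\to H(C)$, and for $c=0$ we have $H(X)=H(\bar U)$. The ranks of $D$ and $X$ depend only on $\bar U$ and the rank of $C$. So $\omega$ respects the defining identifications. It sends acyclic complexes to invertible elements.

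Let $C$ be an extension of $C_1$ by $C_2$, and let $U\in\Gr_c(C)$. Then $U_2=U\cap G(W_2)$ and $U_1=U/U_2$ give $z_i\in\Gr_c(C_i)$, and the datum of $U$ is an extension of $z_1$ by $z_2$. Conversely, an extension of stable data is stable, and $\pi$ is exact. The groupoid of extensions of $z_1$ by $z_2$ is the fibre product of those for $(X_1,X_2)$ and $(D_1,D_2)$ over that for $(U_1,U_2)$. Counting with automorphisms gives
\begin{equation}\label{eq:count}
\omega([C_1]*[C_2])=\sum_{z_1,z_2}\frac{v^{\Eu{W_1,W_2}}\,|\Hom(U_1,U_2)|}{|\Hom(X_1,X_2)|\,|\Hom(D_1,D_2)|}\sum_{(\xi,\eta)\in\ker\phi}[X_\xi]\otimes[D_\eta],
\end{equation}
where $\phi:\Ext^1(X_1,X_2)\oplus\Ext^1(D_1,D_2)\to\Ext^1(U_1,U_2)$ is the difference of the forgetful maps.

The class of a middle term is unchanged if we add to $\xi$ a pullback $f^*\theta$ along a map $f$ to an acyclic complex $K$. Indeed, both middle terms embed, with quotient $K$, in the extension with class $(\xi,\theta)$. So they have the same homology and rank. Therefore $[X_\xi]\otimes[D_\eta]$ is invariant under the subspace $V$ spanned by the pullbacks along
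\[
(a_1,1):D_1\to(W_1\xrightarrow{1}W_1),\qquad (a_1,a_1J_1):X_1\to G(W_1).
\]
By adjunction, the first kind has underlying classes $\theta a_1$, for all $\theta\in\Ext^1(W_1,U_2)$. The second kind has underlying classes $\theta' a_1J_1+(J_2\theta')a_1$, for all $\theta'\in\Ext^1(\varrho W_1,U_2)$. Hence $\phi(V)$ contains the image of $\Ext^1(G(W_1),U_2)\to\Ext^1(U_1,U_2)$. This map is onto, since $U_1\subseteq G(W_1)$ and the category of modules is hereditary.

The inner sum of \eqref{eq:count} is thus $|\Ext^1(U_1,U_2)|^{-1}$ times the sum over all $(\xi,\eta)$. The resulting factor $v^{\Eu{W_1,W_2}+2\Eu{U_1,U_2}}$ is exactly the twist in $([X_1]*[X_2])\otimes([D_1]*[D_2])$. So $\omega$ is multiplicative.

Finally, $\tO(\K_\beta)=v^{2e(\beta)}\K_{\varrho\beta}*\K_{\beta^\diamond}$, and $\tO[M]$ is $[M^\diamond]$ plus terms with $a\ne0$. Project $\tO([M]*\K_\beta)$ to the span of the basis elements whose $\K$-part has the form $\K_{\varrho\gamma}*\K_{\gamma^\diamond}$. Only the term $U=0$ survives, and injectivity follows.
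\end{proof}

Let $F^M_{M_1,N,M_2}$ count the filtrations of $M$ with subquotients $M_1,N,M_2$ from top to bottom. Let $n_c(N)$ be the number of $\varrho$-maps $J:N\to N$ with $J^2=c$.

\begin{corollary}\label{cor:formula}
For every module $M$,
\[
\tO[M]=\sum_{[M_1],[N],[M_2]}v^{\Eu{M_1-\varrho M_2,N+M_2}+2e(M_2)+e(N)}F^M_{M_1,N,M_2}\,n_c(N)\,[\varrho M_2\oplus M_1^\diamond]*\K_{N+M_2}.
\]
If $Q$ has no loops, then under \eqref{eq:psi} the maps $\tO$ and $\tD$ agree with $\imath$ and $\Delta$ on $B_i$ and $\tilde k_i$. In particular, for Dynkin iquivers they are the maps of \cite{LZ}.
\end{corollary}

\begin{proof}
Given $U\subseteq G(M)$, put $M'=a(U)$ and $M_2=\{y\mid(0,y)\in U\}$. Then $U/G(M_2)$ is the graph of a $\varrho$-map $J$ on $N=M'/M_2$ with $J^2=c$, and $(M',M_2,J)$ determines $U$. The map $a$ has kernel $\varrho M_2$ and cokernel $M_1=M/M'$. Now apply \eqref{eq:KM}.

Taking $M=S_i$ gives $\tO[S_i]=[S_{i^\diamond}]+[S_{\varrho i}]*\K_{\alpha_i}$. For $c=0$ the object $G(S_i)$ has three subobjects, so
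\[
\tD[S_i]=1\otimes[S_{i^\diamond}]+[S_i]\otimes\K_{\alpha_i}+v^{-\Eu{\alpha_i,\alpha_{\varrho i}}}\K_{\alpha_{\varrho i}}\otimes([S_{\varrho i}]*\K_{\alpha_i}).
\]
Also $\tD(\K_\beta)=\K_\beta\otimes(\K_{\varrho\beta}*\K_{\beta^\diamond})$, and $\tO(\K_\beta)$ was given above. These are the required formulas.
\end{proof}

Thus the function $\chi$ of \cite{LZ} is replaced, for every quiver, by $v^{e(N)}n_c(N)$.

Apply $\tO$ to the diagonal iquiver, with $c=1$, and swap $Q$ and $Q^\diamond$ in the first tensor factor. We obtain an algebra homomorphism
\begin{equation}\label{eq:dbl}
\Delta^{\dbl}[U\rl W]=\sum_V[U\rl V]\otimes[V\rl W].
\end{equation}
Here $V$ runs over the submodules of $U\oplus W$ lying between the image and the kernel of the differential. On the generators \eqref{eq:psi} this is the coproduct of $\tU$.

\begin{corollary}\label{cor:coideal}
We have $\Delta^{\dbl}\circ\tO=(\tO\otimes1)\circ\tD$.
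\end{corollary}

\begin{proof}
On $[W,d]$, both sides are sums of $v^{e(U)}[U\rl V]\otimes[V\rl W]$ over diagrams $(U,J)\rl V\rl W$ in which the composite $W\to V\to U\xrightarrow{J}U\to V\to W$ is $d$. On each side, the two stability conditions together say that there is no nonzero subdiagram with zero $W$-component.
\end{proof}

\section{Dual canonical bases and positivity of the coproduct}\label{sec:cop}

From now on $(Q,\varrho)$ is Dynkin.

\subsection{Conventions on sheaves}
Intersection complexes are normalized to be the constant sheaf in degree $0$, of weight $0$, on their open stratum. An equivariant complex over $\F_q$ is \emph{good} if it is pure of weight $0$, its stalks vanish in odd degrees, and all Frobenius eigenvalues in degree $2k$ equal $q^k$. The \emph{character} of a complex with even stalks is $\ch\cF(x)=\sum_k\dim\mathcal H^{2k}(\cF)_x\,q^k$.

We use Braden's theorem \cite{Bra} in the following form. Let $\mathbb G_m$ act linearly on an affine variety, and consider $*$-restriction to the attracting set followed by $!$-pushforward to the fixed locus. On equivariant complexes this functor preserves purity (over $\C$, semisimplicity). Verdier duality exchanges it with the functor for the inverse action. In particular, if the action contracts the variety onto its fixed locus, then $*$-restriction to that locus preserves purity.

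\begin{lemma}\label{lem:pure}
Let a connected group act with finitely many orbits and connected stabilizers, and suppose that all orbit closures have good $\IC$. Let $\cF$ be equivariant and pure of weight $0$. Suppose that on each orbit its Frobenius traces over the fields $\F_{q^n}$ are the values at $q^n$ of a Laurent polynomial. Then $\cF$ is good, and is geometrically a direct sum of even shifts of $\IC$'s.
\end{lemma}

\begin{proof}
By \cite{BBD}, $\cF$ is geometrically a sum of shifted $\IC$'s, and the multiplicity spaces in degree $k$ are pure of weight $k$. By unitriangularity their alternating traces are Laurent polynomials in $q^n$. Purity excludes cancellation.
\end{proof}

Each variety below is defined over $\Z$. By generic base change, stalk dimensions and decomposition multiplicities over $\C$ agree with those in large characteristic.

\subsection{Complexes of projectives}
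For a projective module $P$, let $\cN(P)$ be the variety of all $d$ with $(P,d)\in\cC_0$. Submodules of projectives are projective, and projectives are determined by their dimension vectors. Hence every $C\in\cN(P)$ has the form
\begin{equation}\label{eq:res}
P=P^0\oplus\varrho R,\qquad d\text{ given by an injection }\partial:R\to P^0 .
\end{equation}
So $\Aut P$ has finitely many orbits $O_\mu$, with connected stabilizers, labelled by $\mu=(\text{rank},\text{homology})$. Let $C_\mu\in O_\mu$, and write $\IC_\mu$ for the intersection complex of $\overline{O_\mu}$. For any $(\beta,M)$, some $(\beta+\alpha,M)$ labels such an orbit.

The next statement is a form of the geometric description in \cite{LP25}; compare \cite{FLX}. We prove it in the form we need, by the method of \cite{KL,Lus90}.

\begin{proposition}\label{prop:IC}
Each $\IC_\mu$ is good. Put $f_\mu=\ch\IC_\mu$, and define $L_\mu$ by $[C_\nu]=\sum_\mu f_\mu(C_\nu)L_\mu$. Then $\fL_\mu=v^{n_\mu}L_\mu$, where $n_\mu=\dim O_\mu-\frac12\Eu{P,P}$.
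\end{proposition}

\begin{proof}
In \eqref{eq:res} we have $\dim\End C=\dim\End H(C)+\Eu{P^0,R}+\Eu{\varrho R,P^0}$. With \eqref{eq:KM} this gives $\fU_\mu=v^{n_\mu}[C_\mu]$.

At first we record Frobenius eigenvalues in the group ring $\Lambda=\Z[\overline\Q_\ell^{\,\times}]$. Here $v^{\frac12}$ is a chosen fourth root of $q$, and the bar is inversion. Weights are taken with respect to an isomorphism $\overline\Q_\ell\cong\C$. Let $f_\mu(C)\in\Lambda$ be the alternating sum of the eigenvalues on the stalk of $\IC_\mu$, and define $L_\mu$ accordingly. Taking stalks makes the $\Lambda$-span of the $[C_\mu]$ dual to the Grothendieck group of equivariant Weil complexes on $\cN(P)$. Let $D$ be the semilinear transpose of Verdier duality, multiplied by $v^{-\Eu{P,P}}$. Then $D$ fixes $v^{n_\mu}L_\mu$.

By \eqref{eq:mult}, $[C_1]*[C_2]$ is $v^{-\Eu{P_1,P_2}}$ times the sum over all block triangular differentials with diagonal $C_1,C_2$. Up to this factor, the product is therefore the transpose of Braden's functor. So $D$ is anti-multiplicative. If $H(C_\mu)$ is zero or simple, then $O_\mu$ is open, and $D$ fixes the bar-invariant element $\fU_\mu$. These elements generate $\tH$ once the $\K_\beta$ are inverted. Hence $D$ is the bar-involution.

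For $\nu\ne\mu$, all weights in $f_\mu(C_\nu)$ are less than $\dim O_\mu-\dim O_\nu$, by purity and the support condition. So $v^{n_\mu}L_\mu-\fL_\mu$ is bar-invariant, and its coefficients in the basis $\{\fL_\nu\}$ have negative weights. It is therefore zero. Thus $f_\mu(C_\nu)\in\Z[v,v^{-1}]$. This holds for both square roots $v$ of $q$, so $f_\mu(C_\nu)\in\Z[q,q^{-1}]$.

It remains to prove pointwise purity. Let $\mathbb G_m$ act on $\cN(P^0\oplus\varrho R)$ with weight $0$ on the block $\varrho R\to P^0$, weight $1$ on the diagonal blocks, and weight $2$ on the last block. This action combines an automorphism of $P$ with a rescaling of $d$, so it preserves orbits. It contracts the variety onto $\Hom(R,P^0)$, so the restriction of $\IC_\mu$ there is pure. The set of injective $\partial$ maps smoothly to the stack of modules, whose $\IC$'s are good by \cite{Lus90}. Hence the restriction is pointwise pure at every injective $\partial$.
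\end{proof}

\subsection{The coproduct}

\begin{theorem}\label{thm:copos}
The coefficients of $\Delta:\tUi\to\tUi\otimes\tU$ in the dual canonical bases lie in $\N[v^{\frac12},v^{-\frac12}]$.
\end{theorem}

\begin{proof}
After multiplying by some $\K_\alpha$, it suffices to treat $L_\mu$ with $O_\mu\subseteq\cN(P)$. For $C\in\cN(P)$, every $U\in\Gr_0(C)$ is projective. Fix such a module $U$, and let
\[
\widetilde Z\subseteq\cN(U)\times\cN^{\dbl}(U,P)
\]
be the open set of stable data. By Lemma \ref{lem:Gr}, $\widetilde Z$ is a principal $\Aut U$-bundle over a closed subvariety $Z$ of the product of $\cN(P)$ with a Grassmannian. So $\pi:Z\to\cN(P)$ is projective.

Any $\IC_{\mu'}\boxtimes\IC_\nu$ restricts to $\widetilde Z$ and descends to a pure complex on $Z$. Its direct image $\cG$ is pure. The trace of $\cG$ at $C$ is the coefficient of $L_{\mu'}\otimes L_\nu$ in $\tD[C]$. This coefficient is given by an element of $\Z[v^{\pm\frac12}]$, by \cite[Proposition 5.2]{LZ}. Its values are rational for all $q$, so it lies in $\Z[q^{\pm1}]$. Lemma \ref{lem:pure} now gives $\ch\cG=\sum_\mu m_\mu f_\mu$ with $m_\mu\in\N[q^{\pm1}]$. By the definition of $L_\mu$, the coefficient of $L_{\mu'}\otimes L_\nu$ in $\tD(L_\mu)$ is $m_\mu$.
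\end{proof}

\subsection{Three-term complexes}
For projective modules $P',U,P''$, let $\cT=\cT(P',U,P'')$ be the variety of complexes $P'\xrightarrow{b}U\xrightarrow{a}P''$ with $b$ injective. It lies in $\cN^{\dbl}(U,P'\oplus P'')$. Its orbits are determined by the two homology modules. Given splittings of the three terms into two summands, let $\Res$ denote restriction to block triangular complexes followed by $!$-pushforward to $\cT_1\times\cT_2$.

\begin{lemma}\label{lem:T}
The $\IC$'s on $\cT$ are good. Both the restriction to $\cT$ of an $\IC$ on $\cN^{\dbl}(U,P'\oplus P'')$, and $\Res$ of an $\IC$ on $\cT$, are good direct sums of even shifts of $\IC$'s.
\end{lemma}

\begin{proof}
Rescaling the blocks $U\to P'$ and $P''\to U$ preserves orbits, and contracts $\cN^{\dbl}$ onto a variety containing $\cT$ as an open subset. So $\IC_\nu|_\cT$ is pure, and it is good by Proposition \ref{prop:IC}. If $O_\nu$ meets $\cT$, the intersection is a single orbit, open in the support. The $\IC$ of that orbit is then a summand, and is good.

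By Braden's theorem, $\Res$ preserves purity. Let two complexes have homology $(A_1,B_1)$ and $(A_2,B_2)$. The space of off-diagonal blocks maps linearly onto
\[
\Ext^1(A_1,A_2)\oplus\Ext^1(B_1,B_2)\oplus\Hom(A_1,B_2).
\]
If $f$ is the last component, the homology of the total complex consists of the induced extensions of $\ker f$ by $A_2$ and of $B_1$ by $\operatorname{coker}f$. By the existence of Hall polynomials \cite{Rin90}, the number of blocks giving a fixed orbit is polynomial in $q$. Lemma \ref{lem:pure} applies.
\end{proof}

\section{Complexes with conjugate-linear differential}\label{sec:conj}

In this section we work over $\C$, with $\Q$-sheaves in the classical topology. Sheaves on quotient stacks are equivariant complexes.

\subsection{Even complexes}
Let $\cM$ be the stack of modules, and $\cM^\to$ the stack of $\varrho$-maps $\delta:N\to N'$. Let $\cM^+$ be the stack of complexes $(W,d)$ of a fixed dimension vector. Define the real stack $\cM^-$ in the same way, but with $d$ \emph{conjugate-linear}. Define $\cN^-(P)$ likewise. The quotients of $\cN(P)$ and $\cN^-(P)$ by $\Aut P$ are open in $\cM^+$ and $\cM^-$.

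In $\cM^\pm$ and in $\cM^\to$, let $i_\gamma:S_\gamma\to\cM^\bullet$ be the locus of rank $\gamma$. It is an iterated vector bundle stack over the product of $\cM(\gamma)$ with the stack of homologies. The latter is $\cM$ for $\cM^\pm$, and $\cM\times\cM$ (kernel and cokernel) for $\cM^\to$. Adding a fixed acyclic complex of rank $\gamma$ gives a map $s_\gamma$ from the stack of homologies to $S_\gamma$.

Fixing the homology as well defines the \emph{strata}. Those of $\cM^+$ and $\cM^-$ carry the same labels $\mu$. On $\cN^-(P)$ the strata are the orbits, by the analogue of \eqref{eq:res}. In all cases a stratum is smooth of even real dimension, and has the homotopy type of the classifying space of a product of groups $\mathrm{GL}_n(\C)$. Order the strata so that initial segments are closed.

A complex $\cF$ is \emph{$*$-even} if, for each stratum inclusion $j$, the cohomology sheaves of $j^*\cF$ are constant and vanish in odd degrees. Define \emph{$!$-even} similarly, and call $\cF$ \emph{even} if it is both. The following facts are proved in \cite[\S\S2--3]{JMW}. The proofs use only recollement and the above properties of the strata, so they also apply to $\cM^-$ and $\cN^-(P)$.

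\begin{enumerate}
\item[(P1)] If $\cF$ is $*$-even and $\cF'$ is $!$-even, then $\Ext^\bullet(\cF,\cF')$ is even, and restriction to an open union of strata is surjective on it.
\item[(P2)] For each $\mu$ there is at most one indecomposable even complex $\cE_\mu$ which is $\Q$ on the stratum $\mu$ and zero on later strata. Every even complex is a direct sum of even shifts of these.
\item[(P3)] The multiplicity of $\cE_\mu[-k]$ in an even complex $\cF$ is the rank of $\mathcal H^k(j_\mu^!\cF)_x\to\mathcal H^k(j_\mu^*\cF)_x$, at any point $x$ of the stratum.
\end{enumerate}

Let $\Theta_\beta$ be the $\IC$ of the closure in $\cM^\to$ of the stratum of bijections of rank $\beta$.

\begin{lemma}\label{lem:Theta}
For $?\in\{*,!\}$, the complex $i_\gamma^?\Theta_\beta$ is the pullback from $\cM\times\cM$ of a direct sum of even shifts of complexes $\IC\boxtimes\IC$.
\end{lemma}

\begin{proof}
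Chain maps between projective resolutions $R_1\hookrightarrow P_1$ of $N$ and $R_2\hookrightarrow P_2$ of $\varrho N'$ form a smooth atlas of $\cM^\to$. Taking cones identifies this atlas with an open subset of $\cT(R_1,P_1\oplus R_2,P_2)$, and strata with orbits. So $\Theta_\beta$ is even by Lemma \ref{lem:T}.

Split the underlying graded spaces as $N=N_1\oplus K$ and $N'=K'\oplus N_2$, with $K$ of dimension $\gamma$ and $K'$ of dimension $\varrho\gamma$. Give the four summands weights $1,0,0,-1$. Over the part of the fixed locus where $K\to K'$ is bijective, the attracting set is a vector bundle, and each fibre lies in one stratum of $S_\gamma$. By Braden's theorem, the restriction of $\Theta_\beta$ to that part is semisimple. It is constant along strata with even stalks, which proves the claim for $*$. The claim for $!$ follows by duality.
\end{proof}

\subsection{A generating family}
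For a word $\bk$ in $\I$, let $L_\bk$ be the direct image on $\cM$ of the constant sheaf on the stack of composition series of type $\bk$. Write $\cF\star\cF'$ for Lusztig's induction without shifts, with $\cF'$ on the submodule. By \cite{Lus90}, the $L_\bk$ are sums of even shifts of $\IC$'s, every $\IC$ occurs, and the $\ch L_\bk$ span all characters over $\Q(q)$. By Lemma \ref{lem:Theta} we may write
\[
s_\gamma^*i_\gamma^?\Theta_\beta=\bigoplus_r\cF_r\boxtimes\cF_r'[2n_r],
\]
where $\cF_r,\cF'_r$ are direct summands of complexes $L_\bk$.

Consider the stack of maps $\delta:N\to N'$ together with submodules $N_0\subseteq\ker\delta$ and $N_0'\supseteq\im\delta$, and composition series of $N_0$ and $N'/N_0'$ of types $\bi$ and $\bj$. Pull back $\Theta_\beta$ along the smooth map to $(N/N_0\to N_0')$, and push forward along the proper map to $\cM^\to$. Call the result $X(\bi,\beta,\bj)$.

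Next consider the stack of triples $(W,d,A)$ with $(W,d)\in\cM^\pm$ and a submodule $\im d\subseteq A\subseteq\ker d$. It is proper over $\cM^\pm$. It is a vector bundle stack over a component of $\cM^\to$, through $W/A\to A$ for $+$, and through $W/A\to\bar A$ for $-$; here $\bar A$ is the conjugate module. Let $\Ind^\pm$ be pullback followed by pushforward. By base change,
\[
Y^\pm(\beta,\bi\bj):=\Ind^\pm X(\bi,\beta,\bj)
\]
is the direct image of $\Theta_\beta$ from the stack of flags $\im d\subseteq A_0\subset\dots\subset A_n\subseteq\ker d$ of type $\bi\bj$. So it depends, canonically, only on $\beta$ and the concatenated word.

Complex conjugation preserves each $L_\bk$ and acts on $\Ext^{2l}(L_\bk,L_{\bk'})$ by $(-1)^l$. Indeed, this group is the equivariant Borel--Moore homology of a Steinberg variety paved by vector bundles over partial flag varieties, all defined over $\mathbb R$. In particular conjugation fixes idempotents, and so preserves each $\cF'_r$.

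The correspondences above preserve rank, so smooth and proper base change give
\begin{equation}\label{eq:stalks}
\begin{aligned}
s_\gamma^*i_\gamma^?X(\bi,\beta,\bj)&=\bigoplus_r(\cF_r\star L_\bi)\boxtimes(L_\bj\star\cF'_r)[2n_r],\\
s_\gamma^*i_\gamma^?Y^\pm(\beta,\bk)&=\bigoplus_r\cF_r\star L_\bk\star\cF'_r[2n_r].
\end{aligned}
\end{equation}
Moreover, the complexes on $S_\gamma$ are the pullbacks of the right-hand sides. Hence all $X$ and $Y^\pm$ are even, and $\ch Y^+(\beta,\bk)=\ch Y^-(\beta,\bk)$.

The complex $Y^\pm(\beta,\bk)$ is supported in ranks at most $\beta$, and restricts to $L_\bk$ on $S_\beta$. So these characters span all characters over $\Q(q)$. By (P2), every $\cE^\pm_\mu$ exists and occurs, up to shift, in some $Y^\pm$. By the decomposition theorem, $\cE^+_\mu$ is the $\IC$ of the stratum $\mu$.

\begin{proposition}\label{prop:full}
The algebra $E^\pm=\bigoplus\Ext^\bullet(Y^\pm(\beta,\bk),Y^\pm(\beta',\bk'))$ is generated by the elements $\Ind^\pm f$, where $f\in\Ext^\bullet(X(\bi,\beta,\bj),X(\bi',\beta',\bj'))$.
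\end{proposition}

\begin{proof}
Let $E'$ be the subalgebra they generate. Take $Y=\Ind X$ and $Y'=\Ind X'$ in the family. Filter $\Ext^\bullet(Y,Y')$ by supports in closed unions of the $S_\gamma$. By (P1), the subquotients are $\Ext^\bullet(i_\gamma^*Y,i_\gamma^!Y')$. It suffices to lift each $h$ in this group to an element of $E'$ which factors through a sum of shifts of complexes $Y(\gamma,\bk)$.

The restriction of $X(\bi,\gamma,\bj)$ to $S_\gamma$ is $L_\bi\boxtimes L_\bj$. By \eqref{eq:stalks}, we can write the identities of $i_\gamma^*X$ and $i_\gamma^!X'$ as $\sum_sg_sf_s$ and $\sum_{s'}g'_{s'}f'_{s'}$, with each term factoring through such a restriction. Then
\[
h=\sum_{s,s'}\Ind(g'_{s'})\,h_{s's}\,\Ind(f_s),\qquad h_{s's}=\Ind(f'_{s'})\,h\,\Ind(g_s).
\]
Since $S_\gamma$ is open in the locus of ranks at most $\gamma$, (P1) lifts $f_s$ and $g'_{s'}$ to morphisms on $\cM^\to$.

Each $h_{s's}$ is a morphism $Y(\gamma,\bk)|_{S_\gamma}\to Y(\gamma,\bk')|_{S_\gamma}$. Write these complexes as $\Ind X(\bk,\gamma,\emptyset)$ and $\Ind X(\bk',\gamma,\emptyset)$. In rank $\gamma$ this forces $A=\im d$, so $\Ind$ is pullback along a vector bundle stack and is fully faithful. By (P1) again, $h_{s's}$ lifts to some $\Ind f$.
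\end{proof}

\subsection{Deformation}

\begin{theorem}\label{thm:def}
The character of any even complex on $\cN^-(P)$ is an $\N[q^{\pm1}]$-linear combination of the functions $f_\mu$.
\end{theorem}

\begin{proof}
By (P3), $\cE_\nu^-$ restricts on $\cN^-(P)$ to an indecomposable complex or to zero. Also $\cE^+_\mu$ restricts on $\cN(P)$ to $\IC_\mu$ or to zero. So it suffices to show that the coefficient of $\ch\cE^+_\mu$ in $\ch\cE^-_\nu$ lies in $\N[q^{\pm1}]$. Fix $\mu=(\gamma,M)$.

\emph{Step 1: a family of actions.} For $Y=(\beta,\bk)$, let $\rho^?(Y)$ be the right-hand side of the second line of \eqref{eq:stalks}. Let $f$ be as in Proposition \ref{prop:full}. By the K\"unneth formula we can write $s_\gamma^*i_\gamma^?f=\sum g\boxtimes h$, with each $h$ homogeneous of even degree. Put
\[
\rho^?_t(f)=\sum t^{\deg(h)/2}\,g\star h .
\]
For $t=1$ this is $s_\gamma^*i_\gamma^?\Ind^+f$. For $t=-1$ it is $s_\gamma^*i_\gamma^?\Ind^-f$, because $\Ind^-$ conjugates the second factor.

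Apply the same rule to the natural map $i_\gamma^!X\to i_\gamma^*X$. This gives $\kappa_t:\rho^!(Y)\to\rho^*(Y)$. The natural map is induced from that of $\Theta_\beta$ and the identities of $L_\bi,L_\bj$, which have degree $0$. So $\kappa_t$ does not depend on the splitting $\bk=\bi\bj$. The rule respects composition, so $\kappa_t\rho_t^!(f)=\rho^*_t(f)\kappa_t$.

Let $j$ be the inclusion of the orbit of $M$ in $\cM$, and put $V^?(Y)=\mathcal H^\bullet(j^?\rho^?(Y))_M$. We obtain graded maps over $\mathcal O=\Q[t,t^{-1}]$,
\[
V^!(Y)\otimes\mathcal O\longrightarrow V^*(Y)\otimes\mathcal O,
\]
which commute with all the operators $\rho_t(f)$. At $t=\pm1$ they are the natural maps of $E^\pm$-modules from the costalk to the stalk along $\mu$.

Let $I$ be the image, and $I'$ its saturation in $V^*\otimes\mathcal O$. These are free $\mathcal O$-modules of the same finite graded rank on each $Y$, and both are stable under the operators. By Proposition \ref{prop:full}:
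\begin{itemize}
\item $I_{\pm}=I/(t\mp1)I$ is a quotient $E^\pm$-module of $V^!$;
\item $I'_+=I'/(t-1)I'$ is an $E^+$-submodule of $V^*$.
\end{itemize}
Each of these modules extends to an additive functor on even complexes. Its graded dimension is then a $\Z[q^{\pm1}]$-linear functional on characters. The three functionals agree on all $\ch Y$, so they are equal. Call this functional $\chi$.

\emph{Step 2: $t=1$.} The polynomial $\chi(\ch\cE^+_\nu)$ is bounded coefficientwise by the graded dimensions of both the costalk and the stalk of $\cE_\nu^+$ along $\mu$. For $\nu\ne\mu$ these lie in disjoint degrees, as $\cE^+_\nu$ is an intersection complex. So $\chi(\ch\cE^+_\nu)=0$. For $\nu=\mu$ both are $\Q$ in degree $0$, the natural map is an isomorphism, and its image lies in $I'_+$. So $\chi(\ch\cE^+_\mu)=1$. Thus $\chi$ takes the coefficient of $\ch\cE^+_\mu$.

\emph{Step 3: $t=-1$.} The value $\chi(\ch\cE_\nu^-)$ is the graded dimension of $I_-(\cE_\nu^-)$. So it lies in $\N[q^{\pm1}]$.
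\end{proof}

\section{Positivity of the embedding}\label{sec:emb}

\subsection{Quaternionic Grassmannians}
A \emph{quaternionic module} is a complex module $U$ with a conjugate-linear $\varrho$-map $J$ such that $J^2=-1$. Put $\sigma W=\varrho\bar W$ and $G(W)=W\oplus\sigma W$, with $J(x,y)=(y,-x)$. Lemma \ref{lem:Gr} holds verbatim in this setting, with $a,b$ linear and $d=aJb$ conjugate-linear.

We compare this with $\cC_c$ over $\F_q$, for $q$ odd and $c$ a non-square. In both settings, averaging shows that $(U,J)$ is a projective object whenever $U$ is projective. It is then determined by its top, and hence by $u=\underline{\dim}\,U$. The same vectors $u$ occur in both settings. For two such objects the number $r=\Eu{u_1,u_2}$ is even. The space $\Hom_J(U_1,U_2)$ has real dimension $r$ in the first setting, and $q^{r/2}$ elements in the second. The real group $\Aut_JU$ is connected.

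Let $\partial:R\hookrightarrow P^0$ be a projective resolution of a module $H$. Let $\Gr_u(\partial)$ be the compact space of quaternionic submodules
\[
G(\partial R)\subseteq U\subseteq G(P^0)
\]
of dimension vector $u$. Each point gives a complex $\sigma R\to U\to P^0$ in $\cT=\cT(\sigma R,U,P^0)$, well defined up to $\Aut_JU$. So equivariant sheaves on $\cT$ pull back to $\Gr_u(\partial)$. Write $\Gr_u(\partial)_q$ for the analogous finite set defined using $\cC_c$.

\begin{proposition}\label{prop:quat}
Let $\cF$ be an $\IC$ on $\cT$. Then $H^\bullet(\Gr_u(\partial),\cF)$ vanishes in odd degrees, and in large characteristic
\[
\sum_k\dim H^{2k}(\Gr_u(\partial),\cF)\,q^k=\sum_{U\in\Gr_u(\partial)_q}\ch\cF(U).
\]
\end{proposition}

\begin{proof}
The assertion, for all $u$ and $\cF$, depends only on $H$. Indeed, adding $\mathrm{id}_T$ to $\partial$ replaces $U$ by $U\oplus G(T)$, and adds the contractible complex $\sigma T\to G(T)\to T$. By Gaussian elimination, this makes $\cT$ a transversal slice in the larger variety. So $\IC$'s restrict to $\IC$'s or to zero, and every $\IC$ on $\cT$ arises in this way.

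We use induction on $\dim H$. If $H$ is zero or simple, both Grassmannians are empty or both are a point, and Lemma \ref{lem:T} applies.

\emph{Step 1: extensions.} Suppose the assertion holds for $H_1,H_2$, with resolutions $\partial_1,\partial_2$. For $\xi\in E=\Hom(R_1,P_2^0)$, let $\partial_\xi$ be the block triangular map with diagonal $\partial_1,\partial_2$ and corner $\xi$. Let $Z_E\to E$ be the proper family with fibres $\Gr_u(\partial_\xi)$. Partition $Z_E$ into locally closed pieces according to the dimension vector $u_2$ of $U\cap G(P^0_2)$, and put $u_1=u-u_2$.

Fix quaternionic projectives $U_1,U_2$ of these dimensions. Consider the block triangular complexes in $\cT$ whose diagonal blocks are stable and satisfy $a_iJb_i=\partial_i$. The corresponding piece of $Z_E$ is the quotient of this set by the free action of
\[
(\Aut_JU_1\times\Aut_JU_2)\ltimes\Hom_J(U_1,U_2).
\]
The quotient by $\Aut_JU_1\times\Aut_JU_2$ alone is an oriented $\mathbb R^r$-bundle over the piece, with $r=\Eu{u_1,u_2}$. It also maps to $\Gr_{u_1}(\partial_1)\times\Gr_{u_2}(\partial_2)$, by a base change of the map defining $\Res$. Therefore
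\[
H_c^k(\text{piece},\cF)\cong H^{k+r}\bigl(\Gr_{u_1}(\partial_1)\times\Gr_{u_2}(\partial_2),\Res\cF\bigr).
\]
The same description over $\F_q$ gives the same identity for sums of traces, with the factor $q^{-r/2}$ in place of the shift.

By Lemma \ref{lem:T}, the K\"unneth formula and the hypothesis, each piece has even cohomology, and its Poincar\'e polynomial equals its trace sum. By the long exact sequences, the same holds for $H^\bullet_c(Z_E,\cF)$.

Let $\cS$ be the direct image of $\cF$ on $E$. It is equivariant under $\Hom(R_1,R_2)\times\Hom(P_1^0,P_2^0)$, whose orbits are the fibres of $E\to\Ext^1(H_1,H_2)$. So it descends to a complex on $\Ext^1(H_1,H_2)$, again denoted by $\cS$, which is $\C^\times$-equivariant. We have shown that $H^\bullet_c(\Ext^1(H_1,H_2),\cS)$ is even and agrees with the corresponding trace sum.

\emph{Step 2: $H$ decomposable.} As $Q$ is Dynkin, we can write $H=H_1\oplus H_2$ with both summands nonzero and $\Ext^1(H_1,H_2)=0$. Step 1 gives the assertion for $H$.

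\emph{Step 3: $H$ indecomposable and not simple.} By Schofield induction \cite{Rin98}, $H$ is the nonsplit extension of $H_1$ by $H_2$, for indecomposables with $\Ext^1(H_1,H_2)=\C$. The assertion for $H$ concerns the stalk $\cS_1$. The stalk $\cS_0$ is covered by Step 2.

Put $T=\C^\times$. Since $H^\bullet_c(\C,\cS)$ is even, $H^\bullet_{T,c}(\C,\cS)$ is free over $H^\bullet_T(\mathrm{pt})$. On the other hand $H^k_{T,c}(\C^\times,\cS)=H^{k-1}(\cS_1)$, which is a torsion module. So the long exact sequence breaks into
\[
0\to H^k_{T,c}(\C,\cS)\to H^k_T(\cS_0)\to H^k(\cS_1)\to0 .
\]
Hence $\cS_1$ is even. The Poincar\'e polynomials $p_c,p_0,p_1$ of $H^\bullet_c(\C,\cS)$, $\cS_0$, $\cS_1$ satisfy $p_c=p_0+(q-1)p_1$. The trace sums satisfy the same relation, and this completes the induction.
\end{proof}

\subsection{The embedding}

\begin{theorem}\label{thm:embpos}
The coefficients of $\imath:\tUi\to\tU$ in the dual canonical bases lie in $\N[v^{\frac12},v^{-\frac12}]$.
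\end{theorem}

\begin{proof}
As in Theorem \ref{thm:copos}, it suffices to treat $L_\mu$ with $O_\mu\subseteq\cN(P)$. Fix a quaternionic projective $(U,J)$ of dimension vector $u$, and an orbit $O_\nu\subseteq\cN^{\dbl}(U,P)$. Let $\widetilde Z\subseteq\cN^{\dbl}(U,P)$ be the open set where $\ker a\cap\ker aJ=0$, and put $Z=\widetilde Z/\Aut_JU$. By Lemma \ref{lem:Gr}, the action is free and the map
\[
\pi:Z\to\cN^-(P),\qquad (a,b)\mapsto aJb,
\]
is proper. Descend $\IC_\nu|_{\widetilde Z}$ to $Z$, and let $\cG$ be its direct image. This is an $\Aut P$-equivariant complex.

At the complex given by a resolution $\partial$, the stalk of $\cG$ is $H^\bullet(\Gr_u(\partial),\IC_\nu|_\cT)$. By Lemma \ref{lem:T} and Proposition \ref{prop:quat}, $\cG$ is $*$-even. Moreover, by Theorem \ref{thm:hom}, in large characteristic $v^{e(u)}\ch\cG(C)$ is the coefficient of $L_\nu$ in $\tO[C]$.

The group $\Aut_JU$ is connected of even dimension, and $\pi$ is proper. So $\cG$ is Verdier self-dual up to an even shift. The orbits have even real dimension, so $\cG$ is also $!$-even.

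Theorem \ref{thm:def} now gives $\ch\cG=\sum_\mu m_\mu f_\mu$ with $m_\mu\in\N[q^{\pm1}]$. So the coefficient of $L_\nu$ in $\tO(L_\mu)$ is $v^{e(u)}m_\mu(v^2)$. This holds for infinitely many $q$, and hence generically. We conclude by Corollary \ref{cor:formula} and Proposition \ref{prop:IC}.
\end{proof}

\begin{corollary}\label{cor:final}
The maps $\Delta\imath:\tUi\to\tU\otimes\tU$ and $\Delta:\tU\to\tU\otimes\tU$ have coefficients in $\N[v^{\frac12},v^{-\frac12}]$ in the dual canonical bases.
\end{corollary}

\begin{proof}
The first map is $(\imath\otimes1)\Delta$, so Theorems \ref{thm:copos} and \ref{thm:embpos} apply. By \eqref{eq:dbl}, the second is the embedding for the diagonal iquiver followed by the swap in the first factor. The swap preserves the dual canonical basis, and the dual canonical basis of a disjoint union of iquivers is the tensor product of the two bases.
\end{proof}

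\begin{remark}
Two questions remain open. For non-Dynkin quivers, we have not constructed $\tO$ when $q$ is even and $\varrho$ fixes a vertex. Also, the Satake diagram $\mathrm{AIII}_{2n}$ has no invariant orientation, so it does not come from an iquiver. The additional conjecture for that type at the end of \cite{LZ} is not covered by Theorem B.
\end{remark}

\begin{thebibliography}{LW23}
\bibitem[BBD]{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem[BPW]{BPW} A. Beliakova, K. Putyra, S. Wehrli, \emph{Quantum link homology via trace functor I}, Invent. Math. 215 (2019).
\bibitem[Bra]{Bra} T. Braden, \emph{Hyperbolic localization of intersection cohomology}, Transform. Groups 8 (2003).
\bibitem[Br13]{Br13} T. Bridgeland, \emph{Quantum groups via Hall algebras of complexes}, Ann. of Math. 177 (2013).
\bibitem[FL]{FL} Z. Fan, Y. Li, \emph{Positivity of canonical bases under comultiplication}, arXiv:1511.02434.
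\bibitem[FH]{FH} J. Fang, X. He, \emph{Thickening realization and positivity properties of canonical bases}, arXiv:2609.06676.
\bibitem[FLX]{FLX} J. Fang, Y. Lan, J. Xiao, \emph{Sheaf realization of Bridgeland's Hall algebra of Dynkin type}, preprint (2023).
\bibitem[JMW]{JMW} D. Juteau, C. Mautner, G. Williamson, \emph{Parity sheaves}, J. Amer. Math. Soc. 27 (2014).
\bibitem[Ka12]{Ka12} M. Kashiwara, \emph{Notes on parameters of quiver Hecke algebras}, Proc. Japan Acad. Ser. A 88 (2012).
\bibitem[KL]{KL} D. Kazhdan, G. Lusztig, \emph{Schubert varieties and Poincar\'e duality}, Proc. Sympos. Pure Math. 36 (1980).
\bibitem[Let99]{Let99} G. Letzter, \emph{Symmetric pairs for quantized enveloping algebras}, J. Algebra 220 (1999).
\bibitem[LiP]{LiP} Y. Li, L. Peng, \emph{Semi-derived Ringel--Hall bialgebras}, arXiv:2412.00841.
\bibitem[Lib]{Lib} N. Libedinsky, \emph{Sur la cat\'egorie des bimodules de Soergel}, J. Algebra 320 (2008).
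\bibitem[LP25]{LP25} M. Lu, X. Pan, \emph{Dual canonical bases of quantum groups and $\imath$quantum groups I: Hall algebras}, arXiv:2504.19073, and its sequel.
\bibitem[LP21]{LP21} M. Lu, L. Peng, \emph{Semi-derived Ringel--Hall algebras and Drinfeld double}, arXiv:1608.03106.
\bibitem[LRW]{LRW} M. Lu, S. Ruan, W. Wang, \emph{$\imath$Hall algebra of the projective line and $q$-Onsager algebra}, arXiv:2010.00646.
\bibitem[LW21]{LW21} M. Lu, W. Wang, \emph{Hall algebras and quantum symmetric pairs III: Quiver varieties}, arXiv:1910.01263.
\bibitem[LW22]{LW22} M. Lu, W. Wang, \emph{Hall algebras and quantum symmetric pairs I: Foundations}, Proc. Lond. Math. Soc. 124 (2022).
\bibitem[LW23]{LW23} M. Lu, W. Wang, \emph{Hall algebras and quantum symmetric pairs of Kac--Moody type}, Adv. Math. 430 (2023).
\bibitem[LZ]{LZ} M. Lu, Z. Zhao, \emph{Quantum symmetric pairs via Hall algebras}, arXiv preprint (December 2025).
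\bibitem[Lus90]{Lus90} G. Lusztig, \emph{Canonical bases arising from quantized enveloping algebras}, J. Amer. Math. Soc. 3 (1990).
\bibitem[Qin]{Qin} F. Qin, \emph{Quantum groups via cyclic quiver varieties I}, arXiv:1312.1101.
\bibitem[Rin90]{Rin90} C. M. Ringel, \emph{Hall algebras and quantum groups}, Invent. Math. 101 (1990).
\bibitem[Rin98]{Rin98} C. M. Ringel, \emph{Exceptional modules are tree modules}, Linear Algebra Appl. 275--276 (1998).
\end{thebibliography}

\end{document}
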